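\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The F-Conjecture Holds Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture, recently disproved by Alexeev, predicted that every curve in $\M_{0,n}$ is numerically an effective sum of one-dimensional boundary strata. We prove that it becomes true as $n\to\infty$: a curve meeting the interior is a difference of two such sums, with the negative part carrying only a fraction $O(n^{-1/2}\log^2n)$ of the degree. The strong form of the conjecture holds with the same error. It follows that if the normalized degrees of a divisor on the F-curves of $\M_{g,n}$ lie between $1$ and $L$, then its ampleness can be tested on strata of dimension $O(L^2\log^4(2L))$, regardless of $g$ and $n$. For any prescribed accuracy, the F-curves and one finite list of further curves describe the nef cones of all the spaces $\M_{g,n}$ at once. The main tool is a stability theorem for nearly biadditive set functions.
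\end{abstract}

\maketitle

\section{Introduction}

\subsection{F-curves} To find the morphisms from $\M_{g,n}$ to projective varieties one first needs to know its nef cone. In genus zero many nef divisors come from conformal blocks \cite{Fak12} and from GIT quotients of configurations of points on rational normal curves. Giansiracusa matched a family of the first kind with a family of the second by comparing the one-dimensional boundary strata, or \emph{F-curves}, that they contract \cite{Gia13}. The degrees of a divisor on F-curves determine its class, and the \emph{F-conjecture} of Fulton and Faber \cite[Conjecture 0.2]{GKM02} asserted that their signs determine its positivity. That is, a divisor that is \emph{F-nef}, meaning nonnegative on all F-curves, should be nef. Dually, every curve should be numerically equivalent to an effective combination of F-curves.

Gibney, Keel and Morrison reduced the conjecture to genus zero \cite{GKM02}, where it holds for $n\le 8$ \cite{KM13,FM25}. Alexeev has now shown that it fails on $\M_{0,n}$ for all large $n$, in every characteristic \cite{Ale26a,Ale26b}. We prove that, for curves meeting the interior, the relative size of the failure nevertheless tends to zero as $n$ grows.

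We measure curves with the ample class $\kappa=12\lambda-\delta+\sum\psi_i$, and write $\deg Z:=\kappa\cdot Z$. On $\M_{0,n}$ this is the log canonical polarization, and every F-curve has degree one. For a real divisor class $D$ on $\M_{g,n}$ put
\[\|D\|:=\max_F\frac{|D\cdot F|}{\deg F},\]
where $F$ runs over the F-curves. Throughout the paper
\[\eps_n:=c\,\frac{(4+\log n)^2}{\sqrt n},\]
with $c$ a sufficiently large absolute constant. This sequence decreases to zero.

\begin{theorem}\label{thm:curves}
Let $Z\subseteq\M_{0,n}$ be an irreducible curve that meets $\mathcal{M}_{0,n}$. There are nonnegative rational combinations $Z^+$ and $Z^-$ of F-curves such that
\[Z\equiv Z^+-Z^-\qquad\text{and}\qquad \deg Z^-\le\eps_n\deg Z.\]
\end{theorem}

There is no restriction on the genus or the degree of $Z$. The F-conjecture is the same statement with $0$ in place of $\eps_n$. Alexeev's counterexample shows that the error cannot be $o(1/n)$; see Proposition \ref{prop:lower}.

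Gibney, Keel and Morrison also asked whether every F-nef divisor on $\M_{0,n}$ is an effective sum of boundary divisors \cite[Question 0.13]{GKM02}. This \emph{strong} F-conjecture was disproved by Pixton \cite{Pix13}. It too holds in the limit.

\begin{theorem}\label{thm:divisors}
If $D$ is an F-nef divisor class on $\M_{0,n}$, then $D+\eps_n\|D\|\kappa$ is a nonnegative combination of boundary divisors.
\end{theorem}

Both theorems are proved in \S\ref{section:proof}, and both are valid in any characteristic.

\subsection{Ample divisors} A \emph{gluing map} $\M_{0,m}\to\M_{g,n}$ is obtained by varying one rational component of a stable curve and holding the rest fixed (see \S\ref{section:gluing}). Theorem \ref{thm:curves} says that a substantial failure of the F-conjecture must come from a gluing map with $m$ small. This leads to an ampleness criterion that is uniform in $g$ and $n$.

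\begin{theorem}\label{thm:ample}
Let $L\ge1$, and let $k\ge 4$ be an integer with $(L-1)\eps_k<1$. Suppose that a divisor class $D$ on $\M_{g,n}$ satisfies
\[\deg F\le D\cdot F\le L\deg F\]
for every F-curve $F$. Then $D$ is ample if and only if its pull-back along every gluing map $\M_{0,m}\to\M_{g,n}$ with $4\le m<k$ is ample.
\end{theorem}

One can take $k=O(L^2\log^4(2L))$. Any class that is positive on all F-curves satisfies the hypothesis for some $L$ after scaling. Earlier criteria for an F-nef divisor to be nef ask for an expression of a special form, either as a log canonical divisor \cite{KM13,FG03} or as an effective boundary on every stratum \cite{Fed14}. The case $k=4$ gives a criterion involving only the degrees on F-curves.

\begin{corollary}\label{cor:pinch}
There is an absolute constant $L_0>1$ such that, for all $g$ and $n$, every class $D$ on $\M_{g,n}$ with $\deg F\le D\cdot F\le L_0\deg F$ for all F-curves $F$ is ample.
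\end{corollary}

The F-conjecture would have described the nef cones of all the $\M_{g,n}$ by means of copies of two curves, $\M_{0,4}$ and $\M_{1,1}$. Finitely many curves do so to any given accuracy.

\begin{corollary}\label{cor:finite}
For every $\eps>0$ there are finitely many curves $Z_j\subseteq\M_{0,m_j}$ with the following property. For any $g$ and $n$, if $D$ is an F-nef class on $\M_{g,n}$ that is nonnegative on the images of the $Z_j$ under all gluing maps, then $D+\eps\|D\|\kappa$ is nef.
\end{corollary}

For fixed $\eps$ the number of inequalities here is polynomial in the Picard number of $\M_{g,n}$. We also show that the nef cone of $\M_{0,n}$ in characteristic $p$ approaches the one in characteristic zero, uniformly in $n$ (Corollary \ref{cor:charp}). These results do not decide whether a given class on the boundary of the F-nef cone is nef, and our constant $c$ is too large for them to be of use for small $n$.

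\subsection{Set functions} A divisor class on $\M_{0,n}$ is given by a function on subsets of $[n]:=\{1,\ldots,n\}$, well defined up to a quadratic function, and its degrees on F-curves are third differences of this function. The first half of the proof shows that bounded third differences force the function to be close to a quadratic one. This rests on the following result.

\begin{theorem}\label{thm:stability}
Let $n\ge2$, and let $\varphi(A,B)$ be a real function of two subsets of $[n]$. Suppose that
\[|\varphi(A\cup A',B)-\varphi(A,B)-\varphi(A',B)|\le1\]
whenever $A\cap A'=\varnothing$, and likewise in the second variable. Then there are $w_{ij}\in\R$ such that, for all $A$ and $B$,
\[\varphi(A,B)=\sum_{i\in A,\,j\in B}w_{ij}+O(\log^2n).\]
\end{theorem}

The model for this statement is the theorem of Kalton and Roberts \cite{KR83}, which treats functions of one set and has an error independent of $n$. Their proof uses expander graphs. Ours, in \S\ref{section:stability}, uses sums of random vectors and Lindeberg's replacement method \cite{Lin22}.

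In the second half we bound from below the degree of an F-nef divisor on a one-parameter family of stable curves. Nodes that cut off more than $\sqrt n$ marked points on each side are few compared with the degree of the family, so a bound on the coefficients of the divisor is enough to control them. The remaining nodes can be sorted into few groups, and the F-inequalities bound the contribution of an entire group at once.

\section{Divisors and Curves}

We work over $\mathbb{C}$, except where a characteristic is mentioned. Until \S\ref{section:lower} we use only the intersection theory of $\M_{0,n}$, which is the same over every algebraically closed field. Classes have real coefficients, moduli spaces have positive dimension, and constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Background} We recall some standard facts \cite{Kee92,AC98,GKM02}, in the language of set functions used by Fedorchuk \cite{Fed14}. Call a function $f:2^{[n]}\to\R$ \emph{symmetric} if $f(\varnothing)=0$ and $f(I)=f(I^c)$ for all $I$. We write $f(i)$ for $f(\{i\})$. For each partition of $[n]$ into two parts of size at least two, choose a part $B$ with $|B|\le n/2$. We call the chosen sets \emph{blocks}; they index the boundary divisors $\delta_B$. Every divisor class on $\M_{0,n}$ has the form
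\begin{equation}\label{eqn:Df}
D_f:=\sum_{i=1}^nf(i)\psi_i-\sum_Bf(B)\delta_B
\end{equation}
with $f$ symmetric. The class $\kappa$ is obtained by taking $f=1$ on all nonempty proper subsets.

For pairwise disjoint sets $A,A',C\subseteq[n]$ put
\begin{align*}
T_f(A,A',C):={}&f(A)+f(A')+f(C)+f(A\cup A'\cup C)\\
&-f(A\cup A')-f(A\cup C)-f(A'\cup C).
\end{align*}
If $A$, $A'$, $C$ and the complement of their union are nonempty, this is the degree of $D_f$ on the F-curve defined by these four sets. Otherwise it is zero. Thus $D_f$ is F-nef exactly when $T_f\ge0$, and $\|D_f\|=\max|T_f|$. The F-curves span $N_1(\M_{0,n})$, so $\|\cdot\|$ is a norm.

For $i\ne j$ there is the relation
\begin{equation}\label{eqn:relation}
\psi_i+\psi_j=\sum_{|B\cap\{i,j\}|=1}\delta_B.
\end{equation}
Hence $D_f$ is unchanged if we add to $f$ a \emph{cut function}, by which we mean a function $I\mapsto\sum_{i\in I,\,j\notin I}w_{ij}$ with $w_{ij}=w_{ji}\in\R$.

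\subsection{Admissible classes} We will use only one property of curves that meet the interior.

\begin{definition}
A class $\gamma\in N_1(\M_{0,n})$ is \emph{admissible} if $b_B:=\delta_B\cdot\gamma\ge0$ for every block $B$. We call $b_B$ the \emph{weight} of $B$, and set
\[W:=\sum_Bb_B(|B|-1),\qquad E:=\frac1{n-1}\sum_Bb_B\binom{|B|}2.\]
We also define numbers $e_i$ by
\begin{equation}\label{eqn:psi}
\psi_i\cdot\gamma=\sum_{B\ni i}b_B-2e_i.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:numbers}
For an admissible class $\gamma$ we have $0\le E\le W/3$ and $W/3\le\deg\gamma\le W$. Moreover, for $i\neq j$,
\begin{equation}\label{eqn:pairs}
\sum_{B\ni i,j}b_B=e_i+e_j,\qquad (n-2)e_i=\sum_{B\ni i}b_B(|B|-1)-E.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in (\ref{eqn:pairs}) is (\ref{eqn:relation}) intersected with $\gamma$. Summing it over all pairs gives $\sum_ie_i=E$, and summing it over $j\ne i$ then gives the second identity. Since $|B|\le n/2$ and $n\ge4$, we have $E\le\frac n{4(n-1)}W\le W/3$. Finally, $\deg\gamma=\sum_i\psi_i\cdot\gamma-\sum_Bb_B=W-2E$.
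\end{proof}

A single marked point can lie in all blocks of positive weight, as happens for a fiber of a forgetful map. The next lemma shows that the weight is spread evenly once one point is removed from each block. Its proof is a variant of the usual second moment count for block designs.

\begin{lemma}\label{lem:order}
For an admissible class $\gamma$ there is a total order on $[n]$ such that, for every $i$,
\[\sum_{B\ni i,\ i\ne\min B}b_B\le\frac{8W}n.\]
\end{lemma}

\begin{proof}
Let $H\subseteq[n]$ have $h\ge1$ elements. Put $t_B:=|B\cap H|$ and $\theta_B:=(h-1)(|B|-1)/(n-2)$. By (\ref{eqn:pairs}),
\[\sum_Bb_Bt_B(t_B-1)=2(h-1)\sum_{i\in H}e_i=\sum_Bb_B\theta_B\left(2t_B-\frac{h|B|}{n-1}\right).\]
Since $h|B|/(n-1)\ge\theta_B\ge0$, it follows that
\begin{equation}\label{eqn:variance}
\sum_Bb_B\bigl((t_B-\theta_B)^2-t_B\bigr)\le0.
\end{equation}
For $\theta\ge0$ the quantity $(t-\theta)^2-t+4\theta$ is nonnegative when $t=0,1$, and is at least $t$ when $t\ge2$. To check the last claim, put $z=t-\theta$, so that it reads $z(z-2)+2\theta\ge0$. This is clear unless $0<z<2$, and then it follows from $\theta\ge2-z$. Together with (\ref{eqn:variance}) this gives
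\[\sum_{t_B\ge2}b_Bt_B\le4\sum_Bb_B\theta_B=\frac{4(h-1)W}{n-2}\le h\cdot\frac{8W}n.\]
So there is a point $i\in H$ such that the blocks containing $i$ and another point of $H$ have total weight at most $8W/n$. Start with $H=[n]$, declare such a point to be the largest, remove it from $H$, and repeat.
\end{proof}

\section{Nearly Biadditive Functions}\label{section:stability}

\subsection{Proof of Theorem \ref{thm:stability}} We turn $\varphi$ into a nearly bilinear function on a cube. By duality, its distance from the bilinear forms is its expected value at a pair of uncorrelated random vectors. This expectation changes slowly when the pair is replaced by normalized sums of more and more independent copies, and it is small when the number of copies is large.

\subsubsection*{Setup} Subtracting $\sum_{i\in A,j\in B}\varphi(\{i\},\{j\})$, we may assume that $\varphi$ vanishes on pairs of singletons. Splitting $A$ and $B$ into singletons then gives $|\varphi|\le n^2$.

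For $x\in\{\pm1\}^n$ let $x^+$ and $x^-$ be the sets of coordinates equal to $1$ and to $-1$. Define
\[P(x,y):=\varphi(x^+,y^+)-\varphi(x^+,y^-)-\varphi(x^-,y^+)+\varphi(x^-,y^-).\]
Writing $\mathbf1=(1,\ldots,1)$, the hypothesis on $\varphi$ gives
\[4\varphi(x^+,y^+)=P(x,y)+P(x,\mathbf1)+P(\mathbf1,y)+P(\mathbf1,\mathbf1)+O(1).\]
As $(x+\mathbf1)/2$ is the indicator vector of $x^+$, it suffices to approximate $P$ on $\{\pm1\}^n\times\{\pm1\}^n$ by a bilinear form, with error $O(\log^2n)$.

Extend $P$ to $[-1,1]^n\times[-1,1]^n$ as the polynomial of degree at most one in each of the $2n$ coordinates. Thus $P(x,y)=\E P(\xi,\zeta)$, where $\xi$ and $\zeta$ are random sign vectors with means $x$ and $y$ and with all coordinates independent. This function is odd in $x$, odd in $y$, and bounded by $4n^2$. We claim that
\begin{equation}\label{eqn:midpoint}
P(x,y)+P(x',y)=2P\left(\frac{x+x'}2,y\right)+O(1),
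\end{equation}
and likewise in the second variable. For any sets $A,A',B$ we have
\[\varphi(A,B)+\varphi(A',B)=2\varphi(A\cap A',B)+\varphi(A\triangle A',B)+O(1).\]
So for sign vectors $\xi,\xi',\zeta$ the sum $P(\xi,\zeta)+P(\xi',\zeta)$ depends, up to $O(1)$, only on $\xi+\xi'$ and $\zeta$. Take $\xi,\xi',\zeta$ independent with means $x,x',y$, and exchange $\xi_i$ with $\xi_i'$ with probability $1/2$, independently for each $i$. This preserves $\xi+\xi'$, and each of the two new vectors has independent coordinates and mean $(x+x')/2$. Taking expectations proves (\ref{eqn:midpoint}). Since $P(0,y)=P(x,0)=0$, we obtain in particular
\begin{equation}\label{eqn:scale}
P(x,y)=4P(x/2,y/2)+O(1).
\end{equation}

\subsubsection*{The dual problem} Let $d$ be the distance from $P$ to the space of bilinear forms, in the supremum norm on $\{\pm1\}^n\times\{\pm1\}^n$. We may assume $d>0$. By duality there is a function $\mu$ on this finite set, orthogonal to all bilinear forms, with $\sum|\mu|=1$ and $\sum\mu P=d$. Choose $(x,y)$ with probability $|\mu(x,y)|$, multiply $x$ by the sign of $\mu(x,y)$, and then multiply both vectors by one independent uniform sign. The result is a pair $(u,v)$ of random sign vectors, with the same distribution as $(-u,-v)$, such that
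\[\E\,u_iv_j=0\quad\text{for all }i,j,\qquad \E P(u,v)=d.\]

Fix a smooth odd function $\chi:\R\to[-1,1]$ with compact support such that $\chi(t)=t$ for $|t|\le1/2$. Applying $\chi$ to each coordinate, put $Q(x,y):=P(\chi(x),\chi(y))$ for $x,y\in\R^n$. Then $Q$ is odd in $x$ and in $y$, and equals $P$ when all coordinates lie in $[-1/2,1/2]$. A partial derivative of $P$ is half the difference of its values on two opposite faces of the cube, so all derivatives of $P$ are bounded there by $4n^2$. Hence $Q$ and its partial derivatives of order at most three are $O(n^2)$.

Let $\eta$ be the power of $1/2$ with $24\log n\le\eta^{-2}<96\log n$. Take independent copies $(u^{(t)},v^{(t)})$ of $(u,v)$, and for $r\ge0$ put
\[(X_r,Y_r):=\eta\,2^{-r}\sum_{t=1}^{4^r}(u^{(t)},v^{(t)}),\qquad q_r:=\E Q(X_r,Y_r).\]
Iterating (\ref{eqn:scale}) gives $P(u,v)=\eta^{-2}(P(\eta u,\eta v)+O(1))$. Since $\eta\le1/2$, it follows that
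\begin{equation}\label{eqn:start}
d=\eta^{-2}(q_0+O(1)).
\end{equation}

\subsubsection*{Adding independent copies} We claim that
\begin{equation}\label{eqn:step}
q_{r+1}=q_r+O(1).
\end{equation}
Write $(X_{r+1},Y_{r+1})=\frac12\sum_{a=1}^4(X^a,Y^a)$, where the $(X^a,Y^a)$ are independent copies of $(X_r,Y_r)$. By Hoeffding's inequality \cite{Hoe63}, each coordinate of each of the ten vectors $X^a,Y^a,X_{r+1},Y_{r+1}$ lies outside $[-1/2,1/2]$ with probability at most $2\exp(-\eta^{-2}/8)\le2n^{-3}$. If none does, then (\ref{eqn:scale}) and a bounded number of applications of (\ref{eqn:midpoint}) give
\[Q(X_{r+1},Y_{r+1})=\frac14\sum_{a,b=1}^4Q(X^a,Y^b)+O(1).\]
The complementary event has probability at most $20n^{-2}$, and $Q=O(n^2)$, so the same identity holds for the expectations. For $a\ne b$ we have $\E Q(X^a,Y^b)=0$, because $X^a$ is symmetrically distributed and independent of $Y^b$, and $Q$ is odd in $x$. Each of the four remaining terms has expectation $q_r$. This proves (\ref{eqn:step}).

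\subsubsection*{The limit} The random vectors $(u,v)$ and $(u,-v)$ both have mean zero, and they have the same second moments because $\E\,u_iv_j=0$. In the sum defining $(X_r,Y_r)$, replace the summands $(u^{(t)},v^{(t)})$ by $(u^{(t)},-v^{(t)})$ one at a time. At each step expand $Q$ to second order around the sum of the other terms. The two Taylor polynomials have the same expectation, and the remainders are $O(n^2(n2^{-r})^3)$. After all $4^r$ steps we find
\[2q_r=\E Q(X_r,Y_r)-\E Q(X_r,-Y_r)=O(n^52^{-r}).\]
So $q_r=O(1)$ for $r=\lceil5\log_2n\rceil$. Then $q_0=O(\log n)$ by (\ref{eqn:step}), and $d=O(\log^2n)$ by (\ref{eqn:start}). \hfill$\Box$

\subsection{Coefficients of divisors} We will use the theorem in the following form.

\begin{proposition}\label{prop:coefficients}
Every divisor class $D$ on $\M_{0,n}$ equals $D_f$ for a symmetric function $f$ with $\max|f|=O(\|D\|\log^2n)$.
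\end{proposition}

\begin{proof}
We may assume $\|D\|=1$. Write $D=D_f$ in any way, and for disjoint sets $A,C$ put $J(A,C):=f(A)+f(C)-f(A\cup C)$. For pairwise disjoint sets,
\[J(A,C)+J(A',C)-J(A\cup A',C)=T_f(A,A',C)\in[-1,1].\]
Let $S$ be a uniformly random subset of $[n]$. Then
\[\varphi(A,C):=\E J(A\cap S,\,C\smallsetminus S)\]
is defined for all pairs of subsets and satisfies the hypothesis of Theorem \ref{thm:stability}.

Split each of $A$ and $A^c$ into its parts inside and outside $S$. This expresses $2f(A)=J(A,A^c)$ as a sum of four terms, with error at most $3$. The sets $S\cap A$ and $S\cap A^c$ are independent and uniformly distributed, so each term has expectation $\varphi(A,A^c)$. Therefore
\[f(A)=2\varphi(A,A^c)+O(1)=2\sum_{i\in A,\,j\notin A}w_{ij}+O(\log^2n).\]
Averaging this with the same formula for $f(A^c)=f(A)$ shows that $f$ is within $O(\log^2n)$ of the cut function with coefficients $w_{ij}+w_{ji}$. Subtract this cut function from $f$.
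\end{proof}

\section{The Asymptotic F-Conjecture}

\subsection{Merging and packing}\label{section:packing} In this subsection $f$ is a symmetric function with $T_f\ge0$ and $|f|\le R$. We put
\[\sigma(A):=f(A)-\sum_{i\in A}f(i).\]
The point of the next lemma is that its bound does not depend on the number of parts.

\begin{lemma}\label{lem:merge}
If a partition $\mathcal P$ of $[n]$ refines a partition $\mathcal Q$, then
\[\sum_{A\in\mathcal Q}f(A)-\sum_{A\in\mathcal P}f(A)\le8R.\]
In particular, $\sum_t\sigma(A_t)\le8R$ for pairwise disjoint sets $A_t$, and $\sum_{i\in A}f(i)\ge-9R$ for every set $A$.
\end{lemma}

\begin{proof}
Let $m(\mathcal P)\in[-R,R]$ be the mean of $f$ over all $2^{|\mathcal P|}$ unions of parts of $\mathcal P$. Suppose $\mathcal P'$ is obtained from $\mathcal P$ by merging two parts $A$ and $A'$, and let $C$ be a uniformly random union of the other parts. Since $T_f(A,A',C)\ge0$,
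\begin{align*}
4\bigl(m(\mathcal P')-m(\mathcal P)\bigr)&=\E\bigl[f(C)+f(C\cup A\cup A')-f(C\cup A)-f(C\cup A')\bigr]\\
&\ge f(A\cup A')-f(A)-f(A').
\end{align*}
Summing over a sequence of merges leading from $\mathcal P$ to $\mathcal Q$ proves the first statement. Taking for $\mathcal P$ the partition into singletons gives the second, and the third follows from $\sigma(A)\le8R$ and $f(A)\ge-R$.
\end{proof}

We now allow the sets to overlap.

\begin{proposition}\label{prop:pack}
Fix a total order on $[n]$. Let $b_B\ge0$ be weights on the sets with $2\le|B|\le s$ such that $\sum_{B\ni i,\ i\ne\min B}b_B\le\rho$ for every $i$. Then
\[\sum_Bb_B\sigma(B)\le16Rs\rho.\]
\end{proposition}

\begin{proof}
By continuity and homogeneity we may assume that $\rho$ and the $b_B$ are integers. Call $\min B$ the \emph{root} of $B$, and let $B'$ be $B$ with its root removed. Make a list in which each $B$ occurs $b_B$ times, arranged so that the roots are nondecreasing. We color the entries in turn, giving $B$ a color that is not used by any earlier entry $C$ with $C'\cap B\ne\varnothing$. At most $s\rho$ entries $C$ satisfy $C'\cap B\ne\varnothing$, and $B$ itself is one of them. So $s\rho$ colors are enough.

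Consider one color class. If $C$ precedes $B$ in it, then $C'\cap B=\varnothing$. Also $\min C\notin B'$, since $\min C\le\min B$. Thus the sets $B'$ in the class are pairwise disjoint and contain none of its roots. For each root $i$, let $A_i$ be the union of those $B'$ in the class for which $\min B=i$. For $A\not\ni i$ put
\[g_i(A):=f(A\cup\{i\})-f(A)-f(i).\]
For disjoint such sets, $g_i(A\cup A')-g_i(A)-g_i(A')=T_f(A,A',\{i\})\ge0$. Summing over the class, we therefore have
\[\sum\sigma(B)=\sum\sigma(B')+\sum g_{\min B}(B')\le\sum\sigma(B')+\sum_ig_i(A_i).\]
Each of the last two sums is at most $8R$ by Lemma \ref{lem:merge}. For the second, take $\mathcal P$ to consist of the $A_i$ and singletons, and obtain $\mathcal Q$ by merging each $A_i$ with $\{i\}$. So each color contributes at most $16R$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:curves} and \ref{thm:divisors}}\label{section:proof} Both theorems will follow from the inequality
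\begin{equation}\label{eqn:main}
D\cdot\gamma\ge-\eps_n\|D\|\deg\gamma
\end{equation}
for all F-nef classes $D$ and all admissible classes $\gamma$.

\subsubsection*{Setup} By Proposition \ref{prop:coefficients} we can write $D=D_f$ with $|f|\le R$, where $R=O(\|D\|\log^2n)$. As $D$ is F-nef, the results of \S\ref{section:packing} apply to $f$. Fix an integer $s\ge2$. Call a block \emph{small} if it has at most $s$ elements and \emph{large} otherwise. Let $\beta$ be the total weight of the large blocks, so that $\beta\le W/s$. From (\ref{eqn:Df}),
\begin{equation}\label{eqn:three}
D\cdot\gamma=-\sum_{B\text{ small}}b_B\sigma(B)-\sum_{B\text{ large}}b_Bf(B)+\sum_{i=1}^na_if(i),
\end{equation}
where $a_i:=\psi_i\cdot\gamma-\sum_{B\ni i,\ B\text{ small}}b_B$.

\subsubsection*{The estimate} By Lemma \ref{lem:order} and Proposition \ref{prop:pack}, the first term of (\ref{eqn:three}) is at least $-128RsW/n$. The second is at least $-R\beta$. For the third, (\ref{eqn:psi}) and (\ref{eqn:pairs}) give $a_i=a_i'-a_i''$ with
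\[a_i':=\sum_{\substack{B\ni i\\B\text{ large}}}b_B\left(1-\frac{2(|B|-1)}{n-2}\right)+\frac{2E}{n-2},\qquad
a_i'':=\frac2{n-2}\sum_{\substack{B\ni i\\B\text{ small}}}b_B(|B|-1).\]
Since $|B|\le n/2$ and $0\le E\le W/3$, we have $0\le a_i'\le\beta+2W/n$. By Lemma \ref{lem:merge}, the negative values among the $f(i)$ add up to at least $-9R$. Hence
\[\sum_ia_i'f(i)\ge-9R(\beta+2W/n).\]
The $a_i''$ are nonnegative with sum at most $4sW/n$, so $\sum_ia_i''f(i)\le4RsW/n$. Altogether,
\begin{equation}\label{eqn:refined}
D\cdot\gamma\ge-R\left(10\beta+150\frac{sW}n\right).
\end{equation}
Take $s=\lceil\sqrt n\,\rceil$. Since $\beta\le W/s$ and $W\le3\deg\gamma$, we get $D\cdot\gamma\ge-1000Rn^{-1/2}\deg\gamma$. This is (\ref{eqn:main}), for a suitable constant $c$.

\subsubsection*{Duality} The cone spanned by the boundary divisors is polyhedral, and its dual is the cone of admissible classes. By (\ref{eqn:main}), $D+\eps_n\|D\|\kappa$ is nonnegative on the latter cone and so lies in the former. This proves Theorem \ref{thm:divisors}.

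An irreducible curve $Z$ meeting $\mathcal M_{0,n}$ lies in no boundary divisor, so its class is admissible. Consider the problem of minimizing $\sum_Fy_F$ subject to
\[Z\equiv\sum_Fx_FF-\sum_Fy_FF,\qquad x_F,y_F\ge0.\]
This linear program has rational coefficients, and it is feasible because the F-curves span $N_1(\M_{0,n})$. So the minimum is attained at a rational point. By linear programming duality it equals the maximum of $-D\cdot Z$ over the classes $D$ with $0\le D\cdot F\le1$ for all $F$. This is at most $\eps_n\deg Z$ by (\ref{eqn:main}), which proves Theorem \ref{thm:curves}. \hfill$\Box$

\subsection{The size of the error}\label{section:lower} A single counterexample to the F-conjecture limits the rate of convergence.

\begin{proposition}\label{prop:lower}
There is a constant $c'>0$ such that, for all large $n$, Theorem \ref{thm:curves} is false with $c'/n$ in place of $\eps_n$.
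\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{Ale26a}, for some $m$ there are an irreducible curve $Z_0\subseteq\M_{0,m}$ meeting the interior and an F-nef class $D_0$ with $D_0\cdot Z_0<0$. Write the marked points as $\infty,0,1,x_4,\ldots,x_m$, where the $x_i$ are rational functions on the normalization of $Z_0$. Adding $n-m$ general constants gives a curve $Z\subseteq\M_{0,n}$ that meets the interior and maps birationally onto $Z_0$.

The nodes in the new family are of two kinds. There are those of the old family, each of which cuts off at most $m$ points. There are also those where some $x_i$ meets one of the constants; each cuts off two points, and with multiplicity there are $(n-m)\sum\deg x_i$ of them. By Lemma \ref{lem:numbers}, $\deg Z\le W\le Cn$ with $C$ independent of $n$.

A forgetful map sends an F-curve either to a point or isomorphically onto an F-curve. So the pull-back of $D_0$ to $\M_{0,n}$ is F-nef of norm at most $\|D_0\|$. Intersecting it with any decomposition $Z\equiv Z^+-Z^-$ gives $\deg Z^-\ge|D_0\cdot Z_0|/\|D_0\|$, a positive number independent of $n$.
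\end{proof}

\begin{remark}
We do not know where between $1/2$ and $1$ the true exponent lies. The loss comes from blocks of size near $\sqrt n$. For families in which every block has either bounded size or size comparable to $n$, such as the paired power curves of \cite{Ale26b}, inequality (\ref{eqn:refined}) with $s$ bounded gives a relative error of order at most $n^{-1}\log^2n$.
\end{remark}

\section{Ample Cones}

\subsection{Background}\label{section:gluing} The closure of a stratum of $\M_{g,n}$ is the image of a finite map
\[\xi:\prod_v\M_{g_v,n_v}\to\M_{g,n},\]
with one factor for each vertex of the dual graph. Choose a factor of positive dimension, and a zero-dimensional stratum in each of the other factors. We call the resulting map $\iota_v:\M_{g_v,n_v}\to\M_{g,n}$ a \emph{gluing map}. The identity is included, and each $\M_{g,n}$ receives finitely many gluing maps.

The class $\kappa$ is ample \cite{Cor93}, and $\iota^*\kappa=\kappa$ for every gluing map $\iota$ \cite{AC98}. As $\iota$ maps F-curves onto F-curves, each ratio $(\iota^*D\cdot F)/\deg F$ is among the corresponding ratios for $D$. In particular $\|\iota^*D\|\le\|D\|$.

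We need two results of Gibney, Keel and Morrison. First, $\xi^*D$ is numerically the sum of the pull-backs of the classes $\iota_v^*D$ from the factors \cite[Lemma 1.1]{GKM02}. Second, for $h\ge1$ a curve in $\M_{h,m}$ whose family has no moving smooth rational component is numerically an effective combination of F-curves \cite[Theorem 0.6]{GKM02}. This applies in particular to curves meeting $\mathcal M_{h,m}$.

\begin{lemma}\label{lem:reduce}
An F-nef class $D$ on $\M_{g,n}$ is nef provided that $\iota^*D\cdot Z\ge0$ for every gluing map $\iota:\M_{0,m}\to\M_{g,n}$ and every irreducible curve $Z$ meeting $\mathcal M_{0,m}$.
\end{lemma}

\begin{proof}
Given an irreducible curve in $\M_{g,n}$, let $\xi$ be the map associated with the stratum containing its generic point. The curve is dominated by a curve $\widetilde Z$ in the product that meets $\prod_v\mathcal M_{g_v,n_v}$. Let $Z_v$ be the push-forward of $\widetilde Z$ to the factor indexed by $v$. It is zero or a positive multiple of a curve meeting the interior, and $\xi^*D\cdot\widetilde Z=\sum_v\iota_v^*D\cdot Z_v$. The terms with $g_v\ge1$ are nonnegative because $\iota_v^*D$ is F-nef, and the others are nonnegative by hypothesis.
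\end{proof}

\subsection{Proof of Theorem \ref{thm:ample}} Gluing maps are finite, so the pull-backs of an ample class are ample. Conversely, suppose that $\iota^*D$ is ample for each gluing map $\iota:\M_{0,m}\to\M_{g,n}$ with $m<k$. There are finitely many of these, so we can choose $\tau$ with
\[0<\tau\le1-(L-1)\eps_k\]
such that all the classes $\iota^*(D-\tau\kappa)$ are still ample. Since $\tau\le1$, the class $D-\tau\kappa$ is F-nef.

Now let $\iota$ be a gluing map from $\M_{0,m}$ with $m\ge k$, and let $Z$ be an irreducible curve meeting $\mathcal M_{0,m}$. Write $Z\equiv Z^+-Z^-$ as in Theorem \ref{thm:curves}. Since $\eps_m\le\eps_k$,
\[\iota^*D\cdot Z\ge\deg Z^+-L\deg Z^-=\deg Z-(L-1)\deg Z^-\ge\tau\deg Z.\]
So $D-\tau\kappa$ is nef by Lemma \ref{lem:reduce}, and $D$ is ample. \hfill$\Box$

\subsection{Consequences} For $k=4$ there are no gluing maps to check. Taking $L_0=1+1/(2\eps_4)$ therefore proves Corollary \ref{cor:pinch}.

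For the other two consequences, fix $\eps>0$ and choose $k$ with $\eps_k\le\eps$. Let $D$ be an F-nef class on $\M_{g,n}$ with $\|D\|\le1$. By (\ref{eqn:main}), the class $D+\eps\kappa$ satisfies the hypothesis of Lemma \ref{lem:reduce} for all $m\ge k$. Hence
\begin{equation}\label{eqn:local}
D+\eps\kappa\text{ is nef if }\iota^*D+\eps\kappa\text{ is nef for all }\iota:\M_{0,m}\to\M_{g,n}\text{ with }m<k.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
For $4\le m<k$, let $K_m$ be the set of classes $D'$ on $\M_{0,m}$ such that $\|D'\|\le1$ and $D'+\eps\kappa$ is not ample. This set is compact. None of its members is nef, so each is negative on some curve. By compactness, finitely many curves in $\M_{0,m}$ suffice for all members of $K_m$. Let the $Z_j$ be these curves, for all $m<k$. They depend only on $\eps$.

Let $D$ be as in the corollary, scaled so that $\|D\|=1$. For $m<k$ the pull-back $\iota^*D$ has norm at most one and is nonnegative on the chosen curves, so it does not lie in $K_m$. Thus $\iota^*D+\eps\kappa$ is ample, and (\ref{eqn:local}) applies.
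\end{proof}

The numerical class of the image of $Z_j$ depends only on the genera and marked points of the connected curves that are attached, and on the pattern in which the $m_j$ special points are used. For fixed $\eps$ there are $O((g+1)^kk^n)$ possibilities. The Picard number of $\M_{g,n}$ is comparable to $(g+1)2^n$, so this is the polynomial bound stated in the introduction.

Finally, identify divisor classes on $\M_{0,n}$ in different characteristics by means of the boundary divisors. By specialization, a class that is nef in characteristic $p$ is nef over $\mathbb C$. The converse holds approximately, with a bound on $p$ that does not depend on $n$.

\begin{corollary}\label{cor:charp}
For every $\eps>0$ there is a number $p_0$ such that, for all $n$ and all primes $p>p_0$, if $D$ is nef on $\M_{0,n}$ over $\mathbb C$ then $D+\eps\|D\|\kappa$ is nef over $\overline{\mathbb F}_p$.
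\end{corollary}

\begin{proof}
For $4\le m<k$, the classes $D'+\eps\kappa$ with $D'$ nef over $\mathbb C$ and $\|D'\|\le1$ form a compact subset of the ample cone of $\M_{0,m}$. This subset lies in a cone spanned by finitely many ample line bundles. As $\M_{0,m}$ is projective over $\mathbb Z$ and ampleness is an open condition, these line bundles remain ample modulo all primes greater than some $p_0$. For $g=0$ the proof of (\ref{eqn:local}) is valid in every characteristic, and the result follows.
\end{proof}

\end{document}
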